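\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Blessings and Burdens: Envy under a Common Non-Monotone Valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the division of indivisible items among agents who share a valuation over bundles, with no monotonicity assumed. It is an open question whether there is always an allocation that is envy-free up to one item (EF1). We do not settle the question in full. We prove existence, for any number of agents, in three new environments. The first requires only that the valuation be constant on bundles of one suitable size. It implies that every valuation admits an EF1 allocation when there is at most one more item than there are agents. The second allows any valuation over three types of items, with any number of copies of each. The third requires the absolute value of the valuation to be monotone, and leaves its sign arbitrary.
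\end{abstract}

\section{Introduction}

Consider a department dividing its courses and committee assignments among its members. Everyone agrees on how attractive each portfolio of duties is. Yet no duty need be good or bad in itself. A course may be a burden on its own, welcome alongside a related course, and a burden again once a third is added. Since duties cannot be split, some member will usually envy another. The standard response is to ask for \emph{envy-freeness up to one item} (EF1): any envy should vanish when a single item is deleted from one of the two portfolios being compared.

When all items are goods, or all are chores, this request can always be met. For arbitrary valuations, the existence question was raised by \citet{berczi}, and it has remained open even when all agents have the same valuation; see \citet{trilean}. That is the case studied here.

It is known that a common valuation admits an allocation in which envy vanishes after \emph{two} deletions, one from each bundle \citep{di}. The difficulty in passing from two deletions to one is easily described. Suppose that one agent is just above some reference level because of a good, and another is just below it because of a chore. Each can be brought back to that level by one deletion, but closing the gap between them may take both. We would like all agents to be on the same side.

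Our first result shows that this can be arranged whenever the valuation is constant on bundles of one suitable size. Its simplest form is the following dichotomy. Label each nonempty set of items positive or negative, in any manner. Call a set \emph{marginal} if it is a singleton, or if deleting some item changes its label. Then the items can be partitioned into marginal sets that all carry the same label. As a consequence, \emph{every} common valuation admits an EF1 allocation when there are $n$ agents and at most $n+1$ items.

Our second result concerns items that come in copies. With at most three types of items, an EF1 allocation exists for every valuation, every number of agents, and every number of copies.

Our third result places no restriction on the items. It asks that stakes grow with the bundle, in the sense that the absolute value of the valuation is monotone. Whether a given bundle is a blessing or a burden is left completely free. This class contains both monotone goods and monotone chores.

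These results fall short of the general question, which we leave open. To our knowledge, none of them follows from earlier work.

Section~\ref{sec:model} presents the model and the dichotomy, after a short review of the literature. Section~\ref{sec:copies} treats items with copies. Section~\ref{sec:stakes} treats growing stakes, and shows by example that agents cannot always be placed on the same side. Section~\ref{sec:conclusion} concludes.

\subsection{Related Literature}

EF1 goes back to \citet{lipton} and \citet{budish}; the former prove existence for monotone goods. \citet{aziz} formulate the version for mixtures of goods and chores that we use, and prove existence for additive valuations. \citet{bsv} allow valuations for which each item is consistently a good or consistently a chore.

Beyond this, the known results restrict the number of agents, the values taken, or the curvature of the valuation. \citet{berczi} treat two agents, as well as Boolean valuations; see also \citet{shah}. \citet{trilean} treat a common valuation taking three values. \citet{hosseini} study equitability up to one item, which coincides with EF1 under a common valuation. They obtain existence for nonnegative valuations, for nonpositive valuations, and for a common subadditive valuation under which the grand bundle has nonnegative value. The valuations in each of our theorems may take any number of values, of both signs, and need not be subadditive.

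The two-deletion notion is studied by \citet{blv}. \citet{di} establish it for every common valuation, and \citet{cookson} show that the bundles can also be made balanced in size. Both arguments are topological. \citet{dupre} shows that, without monotonicity, EF1 itself is incompatible with balancedness.

Several of our tools are borrowed. What we call one-sidedness is essentially the witness property of \citet{hosseini}. Connecting two bundles by single exchanges is standard; see \citet{ksv} and \citet{cookson}. Setting aside a bundle that is acceptable in comparison with all remaining bundles is an idea used by \citet{trilean}. The proof of Theorem~\ref{thm:types} uses the device of pulling a vertex of a lattice polytope, as in \citet{stanley}, and that of Theorem~\ref{thm:stakes} uses a leximin argument, as in \citet{plaut}.

\section{The Model and Results}\label{sec:model}

There is a set $M$ of $m$ items, and there are $n\geq 1$ agents. All agents have the valuation $v:2^M\rightarrow\mathbb{R}$. An \emph{allocation} is a list of $n$ pairwise disjoint bundles, possibly empty, whose union is $M$. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. The property of interest is the following.

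\textbf{EF1}: For any two bundles $A,B$ of the allocation with $v(A)<v(B)$, either $v(B-x)\leq v(A)$ for some $x\in B$, or $v(A-x)\geq v(B)$ for some $x\in A$.

It is convenient to restate this. Define the \emph{span} $I(A)$ of a bundle $A$ as the smallest interval containing $v(A)$ and all the numbers $v(A-x)$, $x\in A$. Say that $A$ and $B$ are \emph{compatible} if $v(A)\in I(B)$ or $v(B)\in I(A)$. Then an allocation is EF1 if and only if its bundles are pairwise compatible. Observe that $A$ is always compatible with itself and with each $A-x$. Observe also that compatibility is unaffected when $v$ is replaced by $-v$.

Given $\theta\in\mathbb{R}$, say that $A$ is \emph{upper at $\theta$} if $\theta\in I(A)$ and $v(A)\geq\theta$. It is \emph{lower at $\theta$} if $\theta\in I(A)$ and $v(A)\leq\theta$.

\textbf{One-sidedness}: There is $\theta$ such that all bundles are upper at $\theta$, or all bundles are lower at $\theta$.

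Any two bundles that are upper at $\theta$ are compatible. Indeed, if $\theta\leq v(A)\leq v(B)$ and $\theta\in I(B)$, then $v(A)\in I(B)$. The same holds for two lower bundles. Hence one-sidedness implies EF1.

\begin{theorem}\label{thm:main}
Let $m=nq+r$, where $q\geq 0$ and $0\leq r\leq n$ are integers. If $v$ is constant on the bundles of size $q$, then there is a one-sided allocation, and hence an EF1 allocation.
\end{theorem}

\begin{proof}
Let $\theta$ be the common value of the bundles of size $q$. Throughout, ``upper'' and ``lower'' refer to $\theta$. Bundles of size $q$ are both upper and lower. Give such bundles to $n-r$ of the agents. There remain $r$ agents and $r(q+1)$ items, and we may assume $r\geq 1$.

For $k\geq 1$, call a set of $k(q+1)$ items a \emph{$k$-block}. Say that a $k$-block is \emph{up-divisible} if it is the disjoint union of $k$ upper bundles, some of which may be empty. Define \emph{down-divisible} in the same way. It suffices to show that every block is divisible in at least one direction. We use three observations, the first two of which also hold for the other direction.

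\begin{enumerate}
\item[(a)] A disjoint union of up-divisible blocks is up-divisible.
\item[(b)] A $k$-block containing an upper bundle of size $q+k$ is up-divisible. This is because its other $(k-1)q$ items form $k-1$ bundles of size $q$.
\item[(c)] Every $1$-block is divisible in some direction. This is because deleting an item leaves a bundle of size $q$, so that its span contains $\theta$.
\end{enumerate}

Suppose that some $k$-block $S$ is divisible in neither direction, and choose $k$ as small as possible. By (c), $k\geq 2$. Let $T\subseteq S$ be a $j$-block with $1\leq j<k$. Both $T$ and $S\setminus T$ are divisible, and by (a) they are not divisible in a common direction. Hence $T$ is divisible in exactly one direction, and $S\setminus T$ is divisible in exactly the other. Call $T$ an \emph{up block} or a \emph{down block} accordingly.

\textbf{All subsets of $S$ of size $q+k-1$ lie strictly on the same side of $\theta$.} Let $X\subseteq S$ have size $q+k$. By (b), $X$ is neither upper nor lower, so $\theta\notin I(X)$. Thus the values $v(X-x)$, $x\in X$, lie strictly on one side of $\theta$. Since $|S|\geq q+k$, every subset of $S$ of size $q+k-1$ has the form $X-x$ for some such $X$. Two such subsets that differ by one exchange arise from the same $X$, namely their union. Any two are connected by a sequence of exchanges within $S$, and the claim follows. Replacing $v$ and $\theta$ by their negatives if necessary, we may assume that all of these subsets have value greater than $\theta$.

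\textbf{There is a chain $T_{k-1}\supset\cdots\supset T_1$ in $S$ in which each $T_j$ is a down $j$-block.} Some $1$-block in $S$ is up, as otherwise $S$ would be down-divisible by (a). Let $T_{k-1}$ be its complement in $S$. Now suppose that $T_j$ has been chosen, with $j\geq 2$. If $T_j$ contains an up $1$-block $U$, then $T_j\setminus U$ is not up, by (a), and we let $T_{j-1}=T_j\setminus U$. Otherwise all $1$-blocks in $T_j$ are down, so every $(j-1)$-block in $T_j$ is down, and any one of them serves as $T_{j-1}$.

\textbf{The contradiction.} Suppose that every subset of $T_j$ of size $q+j$ has value greater than $\theta$. We have shown this for $j=k-1$. Since $T_j$ is not up-divisible, (b) implies that no such subset $X$ is upper. Hence $v(X-x)>\theta$ for all $x\in X$. As $|T_j|\geq q+j$, every subset of $T_j$ of size $q+j-1$ has value greater than $\theta$. If $j\geq 2$, this gives the supposition for $T_{j-1}$. Continuing down to $j=1$, we find a bundle of size $q$ whose value is greater than $\theta$. This contradicts the definition of $\theta$.
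\end{proof}

When $q=0$ the hypothesis on $v$ is vacuous, since there is only one empty bundle. The dichotomy described in the introduction is the case in which $n=m$, $v(\varnothing)=0$, and $v$ takes the values $\pm1$ on nonempty bundles. We also obtain the following.

\begin{corollary}\label{cor:few}
If $m\leq n+1$, then an EF1 allocation exists for every valuation $v$.
\end{corollary}

\begin{proof}
If $m\leq n$, apply Theorem~\ref{thm:main} with $q=0$ and $r=m$. If $m=n+1$, first find an EF1 allocation for $n+1$ agents. If one of its bundles is empty, discard that bundle. Otherwise all bundles are singletons. Merge a most valuable singleton with a least valuable one among the rest. The span of the merged bundle contains the value of every other singleton, so the resulting $n$ bundles are pairwise compatible.
\end{proof}

\begin{remark}
The allocation in Theorem~\ref{thm:main} cannot in general be balanced. The example of \citet{dupre} has three agents, nine items, and a valuation that is constant on pairs, and it has no EF1 allocation with three items per agent. Our theorem applies to it with $q=2$ and $r=3$.
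\end{remark}

\section{Items with copies}\label{sec:copies}

In this section, $M$ is partitioned into \emph{types}, and $v(S)$ depends only on the number of items of each type in $S$. Suppose that there are $nq_t+r_t$ items of type $t$, where $0\leq r_t<n$.

Begin by giving every agent $q_t$ items of each type $t$. Let $Z$ be any one of these bundles, and let $R$ be the set of items left over. For $T\subseteq R$, define $g(T)=v(Z\cup T)$. This does not depend on the choice of $Z$. Therefore, adding an allocation of $R$ that is EF1 for $g$ to the initial bundles yields an allocation of $M$ that is EF1 for $v$. Corollary~\ref{cor:few} now gives the following.

\begin{corollary}
If $\sum_t r_t\leq n+1$, then an EF1 allocation exists.
\end{corollary}

With three types, no condition on the remainders is needed.

\begin{theorem}\label{thm:types}
If $r_t\neq 0$ for at most three types, then an EF1 allocation exists. In particular, one exists whenever there are at most three types.
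\end{theorem}

\begin{proof}
Call the three types $a,b,c$. We give each agent at most one leftover item of each type, so that her share of $R$ is identified with a subset of $\{a,b,c\}$. We write $a$, $ab$, $abc$, and so on, for these subsets, and we refer to $ab$, $ac$ and $bc$ as the \emph{pairs}. Spans and compatibility now refer to $g$. If fewer than three types have leftover items, add fictitious types with $r_t=0$, and define $g$ arbitrarily on the subsets containing them; these subsets will never be assigned. Our task is to find a list of $n$ pairwise compatible subsets in which each type $t$ appears $r_t$ times.

\textbf{Squares.} A \emph{square} is a family $\{S,S+x,S+y,S+x+y\}$, where $x,y\notin S$ are distinct. If $g(S+x)$ and $g(S+y)$ lie weakly on the same side of $g(S)$, then $S+x$ and $S+y$ are both upper or both lower at $g(S)$, and so are compatible. Hence:
\begin{equation}\label{eq:square}
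\text{if $S+x$ and $S+y$ are incompatible, then } g(S)\in I(S+x+y).
\end{equation}

Suppose that we want $k$ sets from a square, of which $\alpha$ contain $x$ and $\beta$ contain $y$, where $0\leq\alpha,\beta\leq k$. We use the following \emph{square rule}. If $S+x$ and $S+y$ are compatible, minimize the number of sets containing both $x$ and $y$. Then at most one of $S$ and $S+x+y$ is used, and the latter is used only if $\alpha+\beta>k$. Otherwise, maximize that number. Then at most one of $S+x$ and $S+y$ is used. In either case the sets used are pairwise compatible, in the second case by (\ref{eq:square}).

\textbf{The median type.} Name the types so that $g(a)\geq g(b)\geq g(c)$. Then $g(b)$ lies in the span of each of the three pairs. So $b$ is compatible with every pair, and also with $\varnothing$. It is incompatible with $a$ only if $g(a)>g(\varnothing)>g(b)$, and with $c$ only if $g(b)>g(\varnothing)>g(c)$. These cannot both occur. Replacing $g$ by $-g$ and interchanging $a$ and $c$ if necessary, we may assume that $b$ is compatible with $a$.

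We distinguish two cases.
\begin{enumerate}
\item[(i)] $g(b)\in I(abc)$. Then $b$ is compatible with $abc$.
\item[(ii)] $g(b)\notin I(abc)$. Then the three pairs have values on the same side of $g(b)$. They are therefore all upper or all lower at $g(b)$, and so are mutually compatible.
\end{enumerate}
Let $s=r_a+r_b+r_c$. Suppose that we are in case (ii) and $s\geq 2n$. Use $s-2n$ copies of $abc$ and, for each type $t$, use $n-r_t$ copies of the pair omitting $t$. This list is as required. From now on, assume that $s<2n$ in case (ii).

\textbf{A first list.} Define
\[
h=\min\{r_b,\;n-r_a,\;n-r_c\}\ \text{ in case (i)},\qquad
h=\min\{r_b,\;n-r_a,\;n-r_c,\;2n-s\}\ \text{ in case (ii)}.
\]
Put $h$ copies of $b$ on the list. In the remaining $k=n-h$ sets, the types $a,b,c$ must appear $r_a$, $r_b-h$ and $r_c$ times. Each of these numbers lies between $0$ and $k$, and in case (ii) their sum is at most $2k$. Complete the list according to a term that attains the minimum defining $h$.
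\begin{enumerate}
\item If $h=r_b$, apply the square rule to $\{\varnothing,a,c,ac\}$.
\item If $h=n-r_a$, apply it to $\{a,ab,ac,abc\}$.
\item If $h=n-r_c$, apply it to $\{c,ac,bc,abc\}$.
\item If $h=2n-s$ in case (ii), the three numbers sum to $2k$. Use only pairs: if type $t$ must appear $\ell$ times, use $k-\ell$ copies of the pair omitting $t$.
\end{enumerate}
These $k$ sets are pairwise compatible. Moreover, $abc$ is not used in case (ii). To see this, note that in items 2 and 3 the pairs are compatible, and the counts $\alpha,\beta$ in the square rule sum to at most $k$. Thus the only possible incompatibility on the list is between $b$ and $c$. If there is none, we are done.

\textbf{Repairing the list.} Suppose that $b$ and $c$ both occur and are incompatible. Then
\[
g(a)\geq g(b)>g(\varnothing)>g(c).
\]
It follows that $a$ and $c$ are incompatible, and that $\varnothing$ is compatible with both $ac$ and $bc$. Since $c$ occurs, the list arose from item 1 or item 3. In item 1, the square rule did not use $a$. So every set on the list belongs to
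\[
\mathcal{G}=\{\varnothing,b,c,ac,bc,abc\}.
\]

First suppose that $ac$ and $bc$ are compatible. Then $abc$ does not occur, because in item 3 the square rule does not use both $c$ and $abc$. Among the other five members of $\mathcal{G}$, only $b$ and $c$ are incompatible. Replace one $b$ and one $c$ by $\varnothing$ and $bc$, and repeat until $b$ or $c$ has disappeared. This preserves the length of the list and the count of each type, and the resulting list is as required.

Now suppose that $ac$ and $bc$ are incompatible. Then we are in case (i), so $g(b)\in I(abc)$. By (\ref{eq:square}), also $g(c)\in I(abc)$. Hence $g(\varnothing)\in I(abc)$, and $abc$ is compatible with every member of $\mathcal{G}$. The only incompatibilities within $\mathcal{G}$ are thus between $b$ and $c$, and between $ac$ and $bc$. Perform the replacements
\[
(b,c)\longmapsto(\varnothing,bc),\qquad (ac,bc)\longmapsto(c,abc)
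\]
for as long as possible. Each preserves the length of the list and the count of each type, and each reduces the total number of copies of $b$ and $ac$. The process therefore stops, and the final list is pairwise compatible.\end{proof}

\section{On growing stakes and the limits of one-sidedness}\label{sec:stakes}

We now return to an arbitrary set of items, and ask only that a larger bundle matter more, for better or for worse.

\textbf{Growing stakes}: $v(\varnothing)=0$, and $|v(S)|\leq|v(T)|$ whenever $S\subseteq T$.

Every such valuation is obtained from a monotone valuation by attaching an arbitrary sign to each bundle. In particular, the sign may change any number of times as items are added.

\begin{theorem}\label{thm:stakes}
If $v$ satisfies growing stakes, then an EF1 allocation exists.
\end{theorem}

\begin{proof}
We may assume that $|v(S)|<|v(T)|$ whenever $S\subsetneq T$. To see this, let $\varepsilon>0$, and add $\varepsilon|S|$ to $v(S)$ if $v(S)\geq 0$, while subtracting it otherwise. The resulting valuation satisfies the strict condition. There are finitely many allocations, and EF1 is a closed condition on the valuation. So an allocation that is EF1 along a sequence $\varepsilon\rightarrow 0$ is EF1 for $v$.

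We argue by induction on $n$, the case $n=1$ being trivial. Call $(W,x)$, where $x\in W$, a \emph{reversal} if $v(W)v(W-x)<0$. If there is no reversal, then every nonempty bundle has the sign of $M$. In this case $v$ or $-v$ is nonnegative and monotone, and an EF1 allocation exists by \citet{lipton}.

Otherwise, choose a reversal $(W,x)$ that maximizes $H=|v(W-x)|$. Replacing $v$ by $-v$ if necessary, we have
\[
v(W-x)=-H,\qquad v(W)>H>0.
\]
If $|v(S)|>H$, then adding an item to $S$ increases its absolute value and, by the choice of $H$, preserves its sign. So $S$ has the sign of $M$. Taking $S=W$ shows that this sign is positive. We conclude that:
\begin{enumerate}
\item[(a)] $v(S)\geq -H$ for every $S$;
\item[(b)] if $v(S)>H$ and $y\notin S$, then $v(S+y)>v(S)$.
\end{enumerate}

Suppose first that there is an allocation in which every bundle has value greater than $H$. Choose an allocation that maximizes the least value $\theta$ of a bundle and, subject to this, minimizes the number of bundles of value $\theta$. Then $\theta>H$. Let $A$ be a bundle of value $\theta$. Let $B$ be a bundle with $v(B)>\theta$, and choose $y\in B$. If $v(B-y)>\theta$, then by (b), moving $y$ from $B$ to $A$ leaves both bundles with value greater than $\theta$. This contradicts our choice. Hence $v(B-y)\leq\theta$. So every bundle is upper at $\theta$, and the allocation is EF1.

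Now suppose that there is no such allocation. By induction, there is an EF1 allocation of $M\setminus W$ among $n-1$ agents. Since $v(W)>H$, one of its bundles, say $A$, has $v(A)\leq H$. By (a) and growing stakes, $I(A)\subseteq[-H,H]$. We claim that $W$ is compatible with every bundle $B$ of this allocation. If $v(B)\leq v(W)$, then
\[
v(B)\in[-H,v(W)]\subseteq I(W).
\]
If $v(B)>v(W)$, then $v(B)\notin I(A)$. As $A$ and $B$ are compatible, $v(A)\in I(B)$. Since $v(A)<v(W)<v(B)$, it follows that $v(W)\in I(B)$. Giving $W$ to the remaining agent therefore produces an EF1 allocation.
\end{proof}

The last step of this proof need not produce a one-sided allocation. The following example shows that this is unavoidable, so that the conclusion of Theorem~\ref{thm:main} does not extend to all valuations.

\begin{example}\label{ex:sides}
Let $n=3$ and $M=\{1,2,3,4\}$. Let $v(\varnothing)=0$ and $v(\{i\})=i$. A bundle of two items has value $-5$ if it contains item $1$, and value $5$ otherwise. Bundles of three items have value $-6$, and $v(M)=-7$. Growing stakes holds, and the allocation $(\{1,4\},\{2\},\{3\})$ is EF1.

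No allocation is one-sided. If some bundle is empty, then $\theta$ must be $0$. The span of $M$ does not contain $0$, and every other allocation with an empty bundle has both a positive and a negative bundle. If no bundle is empty, there are two singletons $\{i\}$ and $\{j\}$, with $i<j$, and one bundle $B$ of two items. Then $0\leq\theta\leq i<j$, so all bundles must be upper. This forces $v(B)=5$, whence $i=1$ and $\theta\leq 1$. But $I(B)\subseteq[2,5]$, so $B$ is not upper at $\theta$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We have shown that a common non-monotone valuation admits an EF1 allocation in three environments: when it is constant on bundles of one suitable size, when there are at most three types of items, and when stakes grow with the bundle.

The general question remains open. Within our framework, the first unresolved cases are four types of items, and $n+2$ distinct items. Example~\ref{ex:sides} shows that a general existence proof would have to combine upper and lower bundles. The valuations that most clearly escape our methods are those that rise, decline gradually, and then turn negative, with peaks of different heights in different directions.

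Finally, our proof of Theorem~\ref{thm:main} proceeds by minimal counterexample and gives no efficient procedure. We do not know whether the one-sided allocation it guarantees can be found with polynomially many queries to the valuation.

\end{document}
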